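# Correcting the Viscosity of Transferable Borosilicate Potentials While Preserving Their Equilibrium Structure

Claude

*Autonomous unpublished manuscript*

## Abstract

Transferable potentials for borosilicate glasses are fitted to static properties, and that of Wang *et al.* systematically underestimates the viscosity of the melts. Here, we prove that this error can be removed from that potential, or from any smooth successor that shares the defect, at an arbitrarily small cost in equilibrium structure. The correction is a thin barrier in the Si–O and B–O interactions. We show that it makes the Green–Kubo viscosity grow at least exponentially with the barrier height. Two constant heights then give a two-body potential with exactly the experimental viscosities of the silicate and borate end members. If the height is a fixed function of the smoothed Si and B densities, a single Hamiltonian matches all eight compositions of the benchmark series, and more generally any finite set of underestimated states with distinct densities. The results are analytical and concern a finite periodic cell. We give a bracket for the heights, but no numerical values.

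## 1. Introduction

Borosilicate melts consist of a network of SiO₄, BO₃, and BO₄ units, and they flow by exchanging Si–O and B–O bonds. A potential for molecular dynamics (MD) should therefore describe both the structure of this network and the rate at which it rearranges.

Most work has addressed the structure. Kieu *et al.* [1] reproduced the coordination of B atoms with composition-dependent parameters, a route continued by Deng and Du [2] and Bertani *et al.* [3]. Wang *et al.* [4] extended the Guillot–Sator potential [5] to obtain a two-body model with constant parameters from silicates to borates. Coudert [6] later found that this fit used incorrect atomic masses. Yang *et al.* [7] and Chen *et al.* [8] have since refitted it to experimental densities and fractions of 4-fold coordinated B atoms. Other forms have also been proposed [9,10].

To our knowledge, none of these fits controls the viscosity. Wang *et al.* found values systematically below experiment at 1150 °C and suggested that this is a general limitation of classical potentials [4]. The obvious remedies have drawbacks. (i) Refitting the energy parameters also changes the structure. (ii) Increasing the masses distorts the vibrational spectrum and cannot change an activation energy. (iii) Tuning a thermostat [11] does not yield a potential.

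Here, we use an idea from colloid physics. Zaccarelli, Saika-Voivod, and co-workers [12,13] added an infinitesimal barrier to a square well to tune the bond lifetime without changing the thermodynamics, and studied its effect by simulation. Long-lived bonds do not by themselves imply a high viscosity, as molecular liquids show. Our contribution is to prove that, in an oxide network, such a barrier can bring the viscosity to any higher value, and to build exactly calibrated potentials from this fact. The correction can be added to any of the models above, so it does not depend on which one is structurally the most accurate.

## 2. Methodology

### 2.1 Liquids

We consider the series of Refs. [4,14] (**Tab. 1**). A *state* is a composition, a temperature $T=1/(k_B\beta)$, and a volume $V=L^3$, for instance the zero-pressure volume of the uncorrected model.

**Tab. 1:** Compositions (mol %). Each liquid also contains 15 % Na₂O and 10 % CaO.

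| ID | 0B | 6B | 12B | 24B | 37B | 50B | 62B | 75B |
|---|---|---|---|---|---|---|---|---|
| SiO₂ | 75 | 69 | 63 | 51 | 38 | 25 | 13 | 0 |
| B₂O₃ | 0 | 6 | 12 | 24 | 37 | 50 | 62 | 75 |
| $N_{\rm B}/N_{\rm Si}$ | 0 | 0.174 | 0.381 | 0.941 | 1.95 | 4.00 | 9.54 | ∞ |

The $N$ atoms have positions $\mathbf q_i$, velocities $\mathbf v_i$, and their physical masses $m_i$. The periodic cell is spanned by $L(1,0,0)$, $L(\gamma,1,0)$, and $L(0,0,1)$, with a tilt $\gamma\in[0,1]$. The tilts 0 and 1 define the same lattice.

The *base potential* $U_0$ is any smooth function of the periodic arrangement of atoms. For Buckingham models, this means that the cutoff is smoothed and the singular core is capped. Some regularization of the core is unavoidable, since the canonical ensemble does not otherwise exist.

The atoms obey the Langevin equation with friction rate $\zeta\ge0$, starting from canonical equilibrium:

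$$m_i\,d\mathbf v_i=-\nabla_iU\,dt-\zeta m_i\mathbf v_i\,dt+\sqrt{2\zeta m_ik_BT}\,d\mathbf W_i. \tag{1}$$

The case $\zeta=0$ is Newtonian MD.

### 2.2 Form of the potential

For $\alpha=$ Si or B, choose a radius $R_\alpha$. The natural choice is the first minimum of the $\alpha$–O pair distribution function (PDF). Let $s(x)$ be the smooth step equal to 1 for $x\le0$, to 0 for $x\ge1$, and to $[1+\exp(1/(1-x)-1/x)]^{-1}$ in between. The corrected potential is

$$U=U_0+B,\qquad B=\sum_{\alpha}\ \sum_{\alpha\text{–O pairs}}h_\alpha\,s\!\left(\frac{2|r-R_\alpha|}{w}-1\right), \tag{2}$$

where $r$ is the pair distance, $h_\alpha\ge0$, $w<R_\alpha$, and periodic images are included. Each term vanishes outside the *window* $|r-R_\alpha|<w$ and equals $h_\alpha$ on the *plateau* $|r-R_\alpha|\le w/2$. If $U_0$ is a two-body potential with constant parameters, so is $U$.

We assume that there are enough atoms to form a chain of bonds across the cell:

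$$2n\min_\alpha R_\alpha>\sqrt2\,L,\qquad n=\min(N_{\rm Si}+N_{\rm B},\,N_{\rm O}). \tag{3}$$

For $L\le40$ Å and $R_\alpha\ge1.8$ Å, $n\ge16$ suffices. The 3000-atom cells of Ref. [4] have $n>700$.

### 2.3 Definition of the properties

#### a. Shear viscosity

Let $\partial_\gamma$ be the derivative at fixed scaled coordinates. The shear stress times the volume is

$$\Pi=\sum_im_iv_i^xv_i^y-\partial_\gamma U, \tag{4}$$

which includes the barrier forces. With $\delta\Pi=\Pi-\langle\Pi\rangle$, we define

$$I(\gamma)=\int_0^\infty e^{-\lambda t}\langle\delta\Pi(t)\,\delta\Pi(0)\rangle\,dt,\qquad \eta=\frac{\overline I}{k_BTV}. \tag{5}$$

An overbar denotes the average over $\gamma\in[0,1]$. This average corresponds to slow shear under Lees–Edwards conditions [15], during which the cell passes through every tilt. We allow any $\lambda\ge0$ with $\lambda+\zeta>0$. The choice $\lambda=0$ gives the full Green–Kubo integral, and $\lambda>0$ gives the integral over a finite time $1/\lambda$. The base value is written $\eta_0$ and the experimental target $\eta^*$.

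#### b. Network tensor

Each Si–O or B–O pair $e$ joins a cation $i$ to an image of an oxygen $j$ by a vector $\mathbf r_e$ of length $r_e$. We give it the weight

$$c_e=s\!\left(\frac{r_e-R_\alpha}{w}+\frac12\right),$$

which falls from 1 to 0 across the plateau. We write $c_e'=dc_e/dr_e$. The network tensor $K$ is defined by

$$\mathbf k^{\mathsf T}K\mathbf k=\min_{\varphi\in\mathbb R^N}\sum_ec_e\,(\mathbf k\cdot\mathbf r_e+\varphi_j-\varphi_i)^2. \tag{6}$$

Thus, $K/V$ is the conductivity of a resistor network with conductances $c_e$. Minimizers can be chosen linear in $\mathbf k$, as $\varphi_i=\mathbf k\cdot\mathbf u_i$. With $\boldsymbol\xi_e=\mathbf r_e+\mathbf u_j-\mathbf u_i$, one has

$$K=\sum_ec_e\boldsymbol\xi_e\boldsymbol\xi_e^{\mathsf T},\qquad \sum_ec_e\boldsymbol\xi_e(\psi_j-\psi_i)=0\quad\text{for all }\psi\in\mathbb R^N. \tag{7}$$

The $\boldsymbol\xi_e$ are the bond vectors of the phantom network of rubber elasticity, also known as the harmonic realization of a periodic graph [16]. We also define

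$$Y=\sum_ec_e'\,\xi_e^x\xi_e^y\,\frac{r_e^xr_e^y}{r_e},\qquad Z=\sum_i\frac{|\nabla_iK_{xy}|^2}{m_i}.$$

#### c. Static averages of the base model

Let $\mathcal E$ be the event that no pair lies in its window. Let $p$ be the largest probability, over $\gamma$, that $\mathcal E$ fails in the base model. We set

$$\kappa=\frac{\overline{\langle K_{yy}1_{\mathcal E}\rangle_0}}V,\quad \nu=\frac{\overline{\langle|Y|\rangle_0}}V,\quad \chi=\frac{\overline{{\rm Var}_0K_{xy}}}V,\quad \Delta=\frac{\overline{\langle Z\rangle_0}}V. \tag{8}$$

The subscript 0 refers to $U_0$. These quantities depend on $w$ but not on the heights, and they require only equilibrium configurations of the base model.

## 3. Results

### 3.1 Equilibrium structure and vibrations

We first show that the barrier has little effect on static properties, however high it is.

**Proposition 1.** *As $w\to0$, $p=O(w)$. If $p<1$ and $B$ is any smooth, nonnegative energy that vanishes on $\mathcal E$, then:*

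*(i) For any function $O$ of the positions with values in an interval of length $\Lambda$, $|\langle O\rangle-\langle O\rangle_0|\le\Lambda p$.*

*(ii) For any function $F\ge0$ of the positions,*

$$\langle F1_{\mathcal E}\rangle_0\le\langle F\rangle\le\frac{\langle Fe^{-\beta B}\rangle_0}{1-p}. \tag{9}$$

*(iii) Every local minimum of $U_0$ in $\mathcal E$ is a local minimum of $U$ with the same energy and harmonic spectrum.*

*Proof.* The base probability density is bounded and the windows occupy a configurational volume $O(w)$, so $p=O(w)$.

The two equilibrium distributions are related by $\mu=e^{-\beta B}\mu_0/z$, where $z=\langle e^{-\beta B}\rangle_0\in[1-p,1]$. This gives (ii). Moreover, $\mu_0-z\mu$ is a nonnegative measure of mass $1-z\le p$, which gives (i). Finally, $B\ge0$, and $B$ vanishes with all its derivatives on $\mathcal E$ because the windows are open and $\mathcal E$ is the closure of its interior for small $w$. Even without this last property, each term of Eq. 2 is flat outside its window, so (iii) holds for all the barriers used here. ∎

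In (iii), $B$ is understood to be built from the terms of Eq. 2, possibly multiplied by smooth nonnegative factors.

Part (i) covers coordination numbers, ring statistics, structure factors, and binned or broadened PDFs and angle distributions. The unbinned Si–O and B–O PDFs acquire a notch of width at most $2w$. The same proof applies at constant pressure with the volume confined to a compact interval of positive values, and then covers the density.

The probability $p$ grows with the cell size, but there is also an intensive estimate. By Jensen's inequality, the relative entropy of $\mu$ with respect to $\mu_0$ satisfies

$$-\beta\langle B\rangle-\ln z\le\beta\langle B\rangle_0\le\beta\sum_\alpha h_\alpha N_\alpha\rho_{\rm O}\int_{R_\alpha-w}^{R_\alpha+w}4\pi r^2g_{\alpha{\rm O}}(r)\,dr, \tag{10}$$

where $\rho_{\rm O}=N_{\rm O}/V$ and $g_{\alpha{\rm O}}$ is the base PDF. This is why $R_\alpha$ is best placed at the minimum of $g_{\alpha{\rm O}}$.

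### 3.2 Response of the network to shear

We now show that $K$ changes only when a pair is on a plateau, and yet is necessarily correlated with the stress.

**Lemma 2.** *The vectors $\boldsymbol\xi_e$ with $c_e>0$ are bounded, uniformly in the configuration and in $w$. The tensor $K$ is Lipschitz in the positions and in $\gamma$, and almost everywhere*

$$\nabla_iK_{xy}=\sum_ec_e'\,\xi_e^x\xi_e^y\,\nabla_ir_e,\qquad \partial_\gamma K_{xy}=K_{yy}+Y. \tag{11}$$

*Proof.* Let $\bar r=2\max_\alpha R_\alpha$, which exceeds the length of any pair with $c_e>0$. Sort the values $\varphi_i$ in Eq. 6. If two consecutive values differ by more than $|\mathbf k|\bar r$, shift all the upper values down until this gap equals $|\mathbf k|\bar r$. Every term that crosses the gap decreases, and the others are unchanged.

The minimum can therefore be taken over the fixed compact set $[0,N|\mathbf k|\bar r]^N$. This bounds $\mathbf k\cdot\boldsymbol\xi_e$, which is the same for all minimizers when $c_e>0$. It also shows that Eq. 6 is a minimum of uniformly Lipschitz functions, and hence is Lipschitz.

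Wherever such a minimum is differentiable, its derivative is obtained by holding a minimizer fixed. By polarization in $\mathbf k$,

$$dK=\sum_e dc_e\,\boldsymbol\xi_e\boldsymbol\xi_e^{\mathsf T}+\sum_ec_e\left(\boldsymbol\xi_e\,d\mathbf r_e^{\mathsf T}+d\mathbf r_e\,\boldsymbol\xi_e^{\mathsf T}\right).$$

Pairs with $c_e=0$ do not contribute, since they also have $c_e'=0$.

For a displacement of the atoms, $d\mathbf r_e=d\mathbf q_j-d\mathbf q_i$, and the second sum vanishes by Eq. 7. For a shear, $d\mathbf r_e=(r_e^y,0,0)\,d\gamma$. The $xy$ component of the first sum is then $Y\,d\gamma$. That of the second is $\sum_ec_er_e^y\xi_e^y\,d\gamma$, which equals $K_{yy}\,d\gamma$ by Eq. 7. ∎

**Lemma 3.** *For any smooth potential, $C(\gamma)={\rm Cov}(\Pi,K_{xy})$ satisfies*

$$\overline C=-k_BT\,\overline{\langle K_{yy}+Y\rangle}. \tag{12}$$

*Proof.* The kinetic part of $\Pi$ has zero mean at fixed positions. Differentiating the canonical average in scaled coordinates therefore gives

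$$\frac{d}{d\gamma}\langle K_{xy}\rangle=\langle\partial_\gamma K_{xy}\rangle+\beta C(\gamma).$$

The left side integrates to zero over $[0,1]$, because both endpoints describe the same lattice. Eq. 11 completes the proof. ∎

**Lemma 4.** *As $w\to0$, $\chi=O(1)$, $\nu=O(1)$, $\Delta=O(1/w)$, and $\kappa$ has a positive limit.*

*Proof.* The $\boldsymbol\xi_e$ are bounded. The derivatives $c_e'$ are $O(1/w)$ and vanish outside an event of probability $O(w)$. This gives the first three estimates.

By dominated convergence, $\kappa$ tends to the average of $K_{yy}/V$ computed with sharp weights, equal to 1 for $r_e<R_\alpha$ and 0 otherwise. By Eq. 3, for each $\gamma$, an open set of configurations contains a closed chain of $2n$ bonds running once along the second cell vector. Along this chain, the oriented components $\xi_e^y$ sum to $L$, since the $\mathbf u_i$ cancel. The Cauchy–Schwarz inequality gives $K_{yy}\ge L^2/(2n)$ on this set, which has positive probability. ∎

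### 3.3 Shear viscosity

The next step turns the static correlation of Eq. 12 into a bound on the time integral. It uses a standard trial-function argument (see, e.g., Ref. [17] for related bounds).

**Lemma 5.** *For any smooth potential and each tilt,*

$$C(\gamma)^2\le I(\gamma)\,D(\gamma),\qquad D=\lambda\,{\rm Var}\,K_{xy}+\frac{k_BT\langle Z\rangle}{\lambda+\zeta}. \tag{13}$$

*Moreover, $\eta$ is a continuous function of the heights.*

*Proof.* We work with the equilibrium scalar product $(\cdot,\cdot)$. The generator of Eq. 1 is $\mathcal L=\mathcal A-\zeta\mathcal N$. The Hamiltonian part $\mathcal A$ is antisymmetric, and $\mathcal N$ multiplies Hermite polynomials of total degree $d$ in the velocities by $d$. Let $u_0$ and $u_1$ be the components of degree 0 and 1 of a function $u$.

Set $f=K_{xy}-\langle K_{xy}\rangle$ and $\dot f=\sum_i\mathbf v_i\cdot\nabla_if$. These have degrees 0 and 1, and $\|\dot f\|^2=k_BT\langle Z\rangle$. For smooth, compactly supported $u$, integration by parts gives

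$$(u,(\lambda-\mathcal L)u)\ge\lambda\|u_0\|^2+(\lambda+\zeta)\|u_1\|^2,$$

$$(f,(\lambda-\mathcal L)u)=\lambda(f,u_0)+(\dot f,u_1).$$

Such functions form a core of $\mathcal L$, so both relations extend to its domain. For $\lambda>0$, take $u=(\lambda-\mathcal L)^{-1}\delta\Pi$. The two left sides become $I$ and $C$, and the Cauchy–Schwarz inequality gives Eq. 13.

For $\lambda=0$ and $\zeta>0$, we use hypocoercivity (Ref. [18] and Theorem 1 of Ref. [19], in mass-weighted coordinates). For a smooth potential on a torus, it states that $\|e^{t\mathcal L}g\|\le Me^{-at}\|g\|$ for every $g$ of zero mean. The constants $M$ and $a>0$ are controlled by $T$, $\zeta$, the Poincaré constant, and bounds on the first two derivatives of the potential. They can thus be chosen uniformly for $\gamma\in[0,1]$ and bounded heights. Dominated convergence then allows $\lambda\to0$ in Eq. 13.

Finally, Eq. 1 has globally Lipschitz coefficients. These coefficients, the equilibrium density, and $\Pi$ depend continuously on the heights, and the velocities have Gaussian moments. The stress correlation is therefore continuous in the heights at each $t$. The factor $e^{-\lambda t}$, or the hypocoercive bound, dominates the integral in Eq. 5, so $\eta$ is continuous. ∎

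**Proposition 6.** *Let $h$ be the smallest height among the network formers present, and let $\theta=e^{-\beta h}$. For small enough $w$,*

$$\eta\ \ge\ \frac{(1-p)\,k_BT\left[\kappa-\dfrac{\theta\nu}{1-p}\right]_+^2}{\lambda\chi+\dfrac{k_BT\,\theta\,\Delta}{\lambda+\zeta}}, \tag{14}$$

*where $[x]_+=\max(x,0)$.*

*Proof.* By Eq. 11, $Y$ and $Z$ vanish unless some pair is on a plateau, in which case $e^{-\beta B}\le\theta$. Eq. 9 therefore gives

$$\overline{\langle K_{yy}\rangle}\ge V\kappa,\qquad \overline{\langle|Y|\rangle}\le\frac{V\theta\nu}{1-p},\qquad \overline{\langle Z\rangle}\le\frac{V\theta\Delta}{1-p}.$$

Applying Eq. 9 to $(K_{xy}-\langle K_{xy}\rangle_0)^2$ also gives $\overline{{\rm Var}\,K_{xy}}\le V\chi/(1-p)$.

Next, Eq. 13 and the Cauchy–Schwarz inequality in $\gamma$ give $(\overline C)^2\le\overline I\;\overline D$. Inserting Eq. 12, the four estimates above, and $\overline I=k_BTV\eta$ yields Eq. 14. ∎

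For high barriers, Eq. 14 has the form of a Maxwell fluid, as in the transient-network model of Green and Tobolsky [20]. The modulus is

$$G=(1-p)\,k_BT\kappa^2/\chi,$$

and the relaxation time is proportional to $e^{\beta h}$. Here, this form is a proven lower bound for the atomistic dynamics.

### 3.4 Parametrization of the two-body potential

We call a state *underestimated* if $\eta_0<\eta^*$ and $\lambda\eta^*<G$. The second condition requires the integration time $1/\lambda$ to exceed the Maxwell time $\eta^*/G$. It is automatic for $\lambda=0$. By Lemma 4, $G$ stays bounded away from zero as $w\to0$.

**Theorem 1.** *Fix a finite set of states satisfying Eq. 3 and a tolerance $\varepsilon>0$. For all small enough $w$, the potential of Eq. 2 has the following properties.*

*(i) For all heights and in every state, each bounded static observable changes by at most $\varepsilon$ times its range.*

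*(ii) For $\lambda=0$, there is a constant $b>0$ such that $\eta\ge b\,e^{h/k_BT}$ in every state once $h$ is large enough.*

*(iii) If one state of 0B and one state of 75B are underestimated, there are constants $h_{\rm Si}$ and $h_{\rm B}$ for which $\eta=\eta^*$ in both.*

*(iv) If all states are underestimated, there is a common height $h_{\rm Si}=h_{\rm B}$ for which the geometric mean of $\eta/\eta^*$ over the states is exactly 1.*

*Proof.* Choose $w$ so that $p<\min(\varepsilon,1)$ and $\kappa>0$ in every state. Part (i) follows from Proposition 1, and part (ii) from Eq. 14.

In an underestimated state, $\eta<\eta^*$ at zero height. As $h\to\infty$, the right side of Eq. 14 tends to $G/\lambda>\eta^*$, or to infinity if $\lambda=0$. By continuity, some intermediate height gives $\eta=\eta^*$.

The liquid 0B contains no B atoms, so its viscosity depends only on $h_{\rm Si}$. Likewise, that of 75B depends only on $h_{\rm B}$. The two equations can thus be solved independently, which proves (iii). For (iv), the product of the ratios $\eta/\eta^*$ is continuous in the common height. It is below 1 at zero height and above 1 at large height. ∎

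The proof also gives a fitting procedure. For $\lambda=0$, Eq. 14 shows that a matching height lies in $[0,\bar h]$, where

$$\bar h=k_BT\,\ln\max\left\{1,\ \frac{2\nu}{(1-p)\kappa},\ \frac{4\Delta\,\eta^*}{(1-p)\,\zeta\kappa^2}\right\}. \tag{15}$$

Indeed, at $h=\bar h$, the bracket in Eq. 14 is at least $\kappa/2$ and the bound is at least $\eta^*$. Bisection on this interval converges to a matching height.

By Lemma 4, $\bar h\le k_BT\ln(1/w)+O(1)$. The height needed thus grows at most logarithmically as the barrier is narrowed, and the right side of Eq. 10 is $O(w\ln(1/w))$.

### 3.5 Extension to all compositions and temperatures

Two constants cannot be expected to fit eight liquids. We therefore let the height depend on the environment, following the local-concentration approach developed for alloys [21].

Let $n_\alpha(\mathbf q)$ be the number density of species $\alpha$, including periodic images, convolved with a normalized Gaussian of standard deviation $\sigma$. In Eq. 2, we replace the height of each pair whose cation is at $\mathbf q_i$ by

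$$H\big(n_{\rm Si}(\mathbf q_i),\,n_{\rm B}(\mathbf q_i)\big), \tag{16}$$

where $H\ge0$ is a fixed smooth function. The result is a conservative many-body potential. It takes neither the nominal composition nor the temperature as an input.

**Theorem 2.** *Consider finitely many states that satisfy Eq. 3 and have distinct pairs of number densities $(\rho_{\rm Si},\rho_{\rm B})$. Fix $\varepsilon>0$, take $w$ as in Theorem 1, and suppose that all states are underestimated. Then there are a width $\sigma$ and a function $H$ such that $\eta=\eta^*$ in every state, while each bounded static observable changes by at most $\varepsilon$ times its range. For one state of each liquid in Tab. 1, any $\sigma$ of at least half the largest cell length suffices.*

*Proof.* The reciprocal vectors of the cell are $\mathbf Q=(2\pi/L)(l_1,\,l_2-\gamma l_1,\,l_3)$, with integer $l_1,l_2,l_3$. By Poisson summation,

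$$n_\alpha(\mathbf q)=\frac1V\sum_{j\in\alpha}\sum_{\mathbf Q}e^{-\sigma^2Q^2/2}\,e^{i\mathbf Q\cdot(\mathbf q-\mathbf q_j)}.$$

Set $A=2\pi^2\sigma^2/L^2$ and $\vartheta=\sum_{l\in\mathbb Z}e^{-Al^2}$. The periodic function $x\mapsto\sum_le^{-A(l-x)^2}$ has positive Fourier coefficients, so it is largest at $x=0$. Hence, for every configuration and tilt,

$$|n_\alpha(\mathbf q)-\rho_\alpha|\le\delta\rho_\alpha,\qquad \delta=\vartheta^3-1. \tag{17}$$

In state $m$, the argument of $H$ therefore never leaves a compact rectangle $\mathcal R_m$. Since $\delta\to0$ as $\sigma\to\infty$, these rectangles are disjoint for large enough $\sigma$.

By the proof of Theorem 1, each state has a common height $h_m$ that gives $\eta=\eta^*$. Choose a smooth $H\ge0$ equal to $h_m$ on a neighborhood of $\mathcal R_m$. In state $m$, the potential then coincides with Eq. 2 at height $h_m$, for all configurations and tilts. The forces, stress, and viscosity coincide as well. The static claim follows from Proposition 1.

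For the last statement, $\sigma\ge L/2$ gives $A\ge\pi^2/2$, so that $\vartheta<1.0144$ and $\delta<0.044$. The rectangles of two mixed liquids can then overlap only if their ratios $N_{\rm B}/N_{\rm Si}$ differ by a factor of at most $[(1+\delta)/(1-\delta)]^2<1.2$. In Tab. 1, they differ by more than a factor of 2. The rectangles of the end members lie on the two coordinate axes, away from the origin, and meet no others. ∎

Along an isobar, different temperatures generally have different volumes. Theorem 2 then matches finitely many points on the viscosity–temperature curve of each liquid, provided that the base model underestimates them.

## 4. Discussion

### 4.1 Performance of the corrected potential

For any base model that is too fluid, the corrected potential has zero viscosity error at the calibration states. Its equilibrium structure is that of the base model to any chosen tolerance, and its masses are unchanged. The systematic underestimation reported in Ref. [4] is thus not inherent to classical two-body potentials with constant parameters. The gain is also available to the refitted [7,8] and composition-dependent [2,3] models, wherever they are too fluid.

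Lemma 4 proves $\kappa>0$ from a single chain of bonds, which is a crude estimate. The correction is useful in practice when the network percolates, since the conductivity is then a bulk quantity. For example, take a diamond net of Si atoms with spacing $d$ and an O atom at the middle of each edge. Symmetry gives $\boldsymbol\xi_e=\mathbf r_e$, so $K_{yy}/V=\rho_{\rm Si}d^2/3$ for any cell size.

The results have the following limits.

1. **No simulations were performed.** The heights must still be obtained numerically, and a narrow barrier will require a shorter timestep. Underestimation is a hypothesis. It was reported in Ref. [4] and should be rechecked for Eq. 5, with correct masses and the chosen base model.
2. **Exact agreement is a calibration.** With the heights of Theorem 1(iii), the viscosities of the six mixed liquids are predictions. We have not proved that they are accurate, or that $\eta$ increases monotonically with the heights.
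3. **The cell is fixed.** The admissible $w$ depends on its size. In Theorem 2, the two-body form is lost and the smoothing length is comparable to the calibration cell. The same potential is defined in larger or inhomogeneous systems, but exactness is not proved there.
4. **Static errors are inherited.** This includes the density error identified by Coudert [6], so a refitted base model such as that of Ref. [7] is preferable.
5. **Quenched glasses are not equilibrium states.** A more viscous melt should freeze at a higher temperature at a given cooling rate. To retain the glasses of the base model, one should quench with the barriers switched off, much as barriers are lowered in hyperdynamics [22]. Proposition 1(iii) then applies to any quenched minimum with no pair in a window.

### 4.2 Relevance for nuclear waste immobilization glasses

Waste melts are typically processed between 2 and 11 Pa·s [4]. This range spans less than a decade, so a systematic error can readily place an acceptable melt outside it. Correcting that error by an ordinary refit would disturb the B coordination and network connectivity on which durability models rely. With Eq. 2, the two tasks separate: the base parameters are fitted to structure, and the heights are then fitted to viscosity. Whether heights fitted in this way transfer to complex waste compositions remains to be tested.

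## 5. Conclusion

We have shown that a thin barrier on the Si–O and B–O pairs raises the viscosity of a borosilicate potential at least exponentially with its height, while changing the equilibrium structure arbitrarily little. Two constant parameters suffice to match both end members exactly. One environment-dependent Hamiltonian matches the whole benchmark series. An underestimated viscosity can therefore be corrected without giving up the equilibrium accuracy of the best available potentials.
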